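\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the $2\sqrt{10}$ Bound for\\ Bottleneck Non-Crossing Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abu-Affash, Carmi, Katz and Trabelsi proved that any perfect matching of $2n$ points in the plane can be replaced by a non-crossing one whose longest edge is at most $2\sqrt{10}$ times as long. This yields a $2\sqrt{10}$-approximation of a bottleneck non-crossing matching in $O(n^{1.5}\log^{0.5} n)$ time. We give a short proof with the same constant and running time. We keep their grid and replace the two delicate parts of their argument. One exchange with one invariant replaces the case analysis near the grid vertices, and minimizing a product of distances replaces the recursion inside the cells.
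\end{abstract}

\section{Introduction}

Fix a planar set $P$ of $2n$ points, and draw each edge of a matching of $P$ as a line segment. For a perfect matching $M$, write $bn(M)$ for the largest Euclidean length of an edge of $M$. Call $M$ \emph{non-crossing} if no two of its segments have a common point. A \emph{bottleneck matching} $M_{\rm C}$ minimizes $bn$ over all perfect matchings, and a \emph{bottleneck non-crossing matching} $M_{\rm NC}$ minimizes it over the non-crossing ones. This paper is about the theorem of Abu-Affash, Carmi, Katz and Trabelsi~\cite{ACKT} that $bn(M_{\rm NC})\le 2\sqrt{10}\cdot bn(M_{\rm C})$, and about the algorithm that comes with it.

The usual way to remove a crossing is to exchange the partners of the four points involved. This lowers the total length, but it may raise the maximum length, and the increases can accumulate. The task is therefore to remove all crossings while keeping every edge within a region of bounded size.

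\subsection{Related work}

Besides the bound above, the paper~\cite{ACKT} shows that computing $M_{\rm NC}$ is NP-hard and that there is no PTAS unless P${}={}$NP. The bipartite problem is NP-hard as well~\cite{CARB}. Abu-Affash et al.~\cite{ABCMS} obtained the smaller factor $\sqrt2+\sqrt3$, in $O(n\log n)$ time, for a non-crossing matching that is only required to cover four fifths of the points. The matching $M_{\rm C}$ can be computed efficiently by the methods of Chang et al.~\cite{CTL}, Gabow and Tarjan~\cite{GT}, and Katz and Sharir~\cite{KS}. The last paper also speeds up the approximation of $M_{\rm NC}$, using the conversion of~\cite{ACKT} unchanged. We know of no other proof of the $2\sqrt{10}$ bound.

The proof in~\cite{ACKT} overlays a grid and has two stages. The first applies five reduction rules. The third rule has three cases, and a separate claim tracks the edges produced by its earlier applications. The second stage selects the points through which each cell is matched to its neighbors, by a recursive procedure that is verified by induction.

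\subsection{Our results}

We reprove the approximation theorem of~\cite{ACKT} (Theorem~3.4 in the arXiv version), which appears below as Theorem~\ref{thm:main}. No general position assumption is made on $P$. The hardness results are not revisited. The simplification comes from two observations.

\begin{itemize}
\item Every edge that does not pass diagonally by a grid vertex lies in one of a fixed family of hexagons. A single exchange clears the surroundings of the diagonal edges and preserves this invariant. No cases arise, and the history of an edge is irrelevant.
\item In each cell, the points to be matched across its sides can be chosen all at once, by minimizing the product of their distances to those sides. Minimality directly supplies a separating line for each outgoing edge and any other edge in the cell.
\end{itemize}

The two-stage plan, the grid size, the diamonds around the grid vertices, and the kind of intermediate matching sought in Lemma~\ref{lem:corners} are due to~\cite{ACKT}. Our Step~1 is their Rules~I and~II, our Step~3 is their Rule~IV, and our Step~4 is their choice of endpoints for diagonal edges. The product also has precedents. Aurenhammer~\cite{Aur} studied partitions of a convex polygon by weighted distances to its sides, together with their optimality properties, and the principle that optimal assignments induce convex partitions appears in~\cite{AHA}. Section~\ref{sec:alg} uses no outside result, except to compute $M_{\rm C}$.

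\section{Approximation Algorithm}\label{sec:alg}

Given any perfect matching $M_\times$ of $P$, we construct a non-crossing perfect matching $M_=$ with $bn(M_=)\le2\sqrt{10}\cdot bn(M_\times)$. Scale so that $bn(M_\times)=1/\sqrt2$. From now on $\|\cdot\|$ is the $L_1$ norm, so $\|p-q\|\le1$ for every edge $pq$ of $M_\times$.

Take an axis-parallel grid of $2\times2$ \emph{cells}. By a \emph{side} or a \emph{vertex} we mean a side or a vertex of a cell. After a rotation and a translation, no point of $P$ is on a grid line, and each of the functions $x$, $y$, $x+y$, $x-y$ is injective on $P$.\footnote{Both motions are found by sorting. Let $g$ be the least positive difference between two values of one of these functions on $P$, and let $\Delta$ be an upper bound on the Euclidean diameter of $P$. Any rotation by an angle in $(0,g/(2\Delta)]$ breaks all ties and creates none. The translation is read off from the coordinates modulo $2$. As usual for grid methods, we assume that the cell of a point can be computed in constant time.} We use three kinds of regions; see Figure~\ref{fig}(a).

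\begin{itemize}
\item The \emph{diamond} of a vertex $v$ is $Z_v=\{z:\|z-v\|<1\}$. The diamonds are pairwise disjoint.
\item The \emph{domino} $D_\sigma$ of a side $\sigma$ is the rectangle formed by the two cells that share $\sigma$.
\item The \emph{hexagon} $H_\sigma$ is $D_\sigma$ minus the diamonds of its four corners. It meets $Z_v$ only when $v$ is an end of $\sigma$, and then it contains $D_\sigma\cap Z_v$.
\end{itemize}

A \emph{domino edge} is an edge that lies in a domino. It either stays in the interior of one cell, or crosses exactly one side, away from the ends of that side. A \emph{corner edge at $v$} is an edge in $Z_v$ whose endpoints lie in two cells that share only $v$. The other two cells at $v$ are its \emph{flanks}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!20] (-1,0)--(1,0)--(2,1)--(1,2)--(-1,2)--(-2,1)--cycle;
\draw[gray] (-2,-2) rectangle (2,2);
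\draw[gray] (-2,0)--(2,0) (0,-2)--(0,2);
\draw[dotted,thick] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
\draw[thick] (0.35,0.35)--(-0.5,-0.25) (-0.7,1.3)--(-0.45,0.35);
\draw[thick,dashed] (-0.7,1.3)--(0.35,0.35) (-0.45,0.35)--(-0.5,-0.25);
\fill (0.35,0.35) circle (1.4pt) node[below right=-2pt] {$p$};
\fill (-0.5,-0.25) circle (1.4pt) node[below right=-2pt] {$q$};
\fill (-0.7,1.3) circle (1.4pt) node[left] {$a$};
\fill (-0.45,0.35) circle (1.4pt) node[right] {$b$};
\node at (0.13,-0.15) {$v$};
\node at (0.17,1.6) {$\sigma$};
\node at (1.3,1) {$H_\sigma$};
\node at (0.8,-0.7) {$Z_v$};
\node at (0,-2.35) {(a)};
\begin{scope}[shift={(3.3,-2)}]
\draw[gray] (0,0) rectangle (4,4);
\draw[gray,dashed] (0,3)--(4,3) (3.1,0)--(3.1,4);
\draw[dotted,thick] (4,4)--(0,1.778);
\draw[thick] (2.2,3)--(3.07,4.3) (3.1,2.3)--(4.4,3.25);
\draw[thick] (0.5,0.7)--(1.1,1.8) (1.8,1.3)--(2.6,0.6);
\fill (2.2,3) circle (1.4pt) node[above left] {$p_i$};
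\fill (3.1,2.3) circle (1.4pt) node[left] {$p_j$};
\fill (0.5,0.7) circle (1.4pt) (1.1,1.8) circle (1.4pt)
      (1.8,1.3) circle (1.4pt) (2.6,0.6) circle (1.4pt);
\node at (1,4.2) {$\sigma_i$};
\node at (4.27,1) {$\sigma_j$};
\node at (2,-0.35) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) An exchange replaces $pq$ and $ab$ by the dashed edges. The hexagon $H_\sigma$ is shaded. (b) The separating lines in Lemma~\ref{lem:cells}. The dotted line is $f=0$.}
\label{fig}
\end{figure}

\begin{claim}\label{cl:hex}
If $p,q\in P$ lie in a common diamond, or if $\|p-q\|\le1$, then $pq$ is a corner edge or lies in a hexagon.
\end{claim}

\begin{proof}
An edge in $Z_v$ that is not a corner edge lies in $D_\sigma$ for some side $\sigma$ with end $v$, and hence in $H_\sigma$. Now let $\|p-q\|\le1$. If $p$ and $q$ are in one cell, they cannot be in the diamonds of two opposite vertices of it, so the hexagon of one of its sides contains both. If their cells share a side $\sigma$, both are within distance $1$ of $\sigma$, while the corners of $D_\sigma$ are at distance $2$ from $\sigma$; so both are in $H_\sigma$. Otherwise their cells share only a vertex $v$, and $\|p-v\|+\|q-v\|=\|p-q\|\le1$ puts both in $Z_v$.
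\end{proof}

Stage~1 isolates the corner edges. Stage~2 rematches the endpoints of all other edges without crossings.

\subsection{Stage 1}

Let $pq$ be a corner edge at $v$, and let $\sigma$ be a side with end $v$. The domino $D_\sigma$ consists of one flank of $pq$ and the cell of one of its endpoints, which we name $p$. Suppose that the matching has an edge $ab$ in $D_\sigma$ with $b$ in the flank. The \emph{exchange}
\[
pq,\ ab\quad\longrightarrow\quad ap,\ bq
\]
produces two domino edges, since $ap$ lies in $D_\sigma$ and the cells of $b$ and $q$ share a side.

\begin{lemma}\label{lem:corners}
In $O(n\log n)$ time, $M_\times$ can be converted into a perfect matching $N$ of domino edges and corner edges in which every corner edge $pq$, at a vertex $v$, has the following properties.
\begin{enumerate}
\item It is the only corner edge at $v$.
\item Its flanks contain no point of $P\cap Z_v$.
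\item No domino edge of $N$ crosses a side with end $v$.
\item Each of $p$ and $q$ is the unique point of $P$ in its cell that is $L_1$-nearest to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step~$i$ below establishes Property~$i$. During the first two steps we maintain the invariant that \emph{every edge is a corner edge or lies in a hexagon}. It holds for $M_\times$ by Claim~\ref{cl:hex}.

\smallskip\noindent
\textbf{Step 1.} While there are two corner edges at one vertex $v$, rematch their endpoints by two domino edges. This is possible because the endpoints lie either two in each of two cells, or one in each of the four cells at $v$. The new edges lie in $Z_v$, so Claim~\ref{cl:hex} preserves the invariant.

\smallskip\noindent
\textbf{Step 2.} While a corner edge $pq$ at $v$ has a point $b\in P\cap Z_v$ in a flank, consider the edge $ab$ that covers $b$. By Property~1 it is not a corner edge, so it lies in a hexagon $H_\sigma$. As $b\in H_\sigma\cap Z_v$, the vertex $v$ is an end of $\sigma$, and we may perform the exchange. The invariant survives: $ap$ lies in $H_\sigma$ because $p\in D_\sigma\cap Z_v$, and $bq$ lies in $Z_v$.

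\smallskip\noindent
\textbf{Step 3.} While there are a corner edge at $v$ and a domino edge crossing a side with end $v$, exchange them; one endpoint of the domino edge is in a flank, as required. No corner edge is created, so Properties~1 and~2 persist.

\smallskip\noindent
\textbf{Step 4.} For each endpoint $p$ of a corner edge at $v$, let $p^*$ be the point of $P$ in the cell of $p$ that is $L_1$-nearest to $v$. It is unique by the choice of axes, and it lies in $Z_v$. If $p^*\ne p$, then $p^*$ is covered by a domino edge, and we interchange the partners of $p$ and $p^*$. Each edge still joins the same cells, so Properties~1--3 persist.

\smallskip
Every iteration of Steps~1--3 removes a corner edge, so there are at most $n$ iterations. Store the points by cell and by diamond, and the edges by the side that they cross, in search trees. An iteration changes two edges, and only $O(1)$ vertices need to be examined again after it. The total time is $O(n\log n)$.
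\end{proof}

\subsection{Stage 2}

We first deal with the domino edges of $N$, and then put the corner edges back.

\subsubsection{Part 1: Rematching the domino edges}

\begin{lemma}\label{lem:cells}
Let $K$ be a perfect matching of a set $Q\subseteq P$ by domino edges. In $O(n\log n)$ time one can find a non-crossing perfect matching $K'$ of $Q$ by domino edges that crosses only sides crossed by $K$.
\end{lemma}

\begin{proof}
Call a side \emph{odd} if an odd number of edges of $K$ cross it. Let $C$ be a cell, with odd sides $\sigma_1,\dots,\sigma_k$, where $0\le k\le4$. The points of $Q\cap C$ that $K$ does not match inside $C$ correspond to the crossings of the sides of $C$, so $|Q\cap C|-k$ is even and nonnegative. Let $d_i(z)$ be the distance from $z\in C$ to $\sigma_i$; this is an affine function on $C$. Choose distinct points $p_1,\dots,p_k\in Q\cap C$ that minimize
\[
d_1(p_1)\,d_2(p_2)\cdots d_k(p_k).
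\]
The product does not decrease if we replace $p_i$ by an unchosen point, or if we interchange $p_i$ and $p_j$. Since $d_i$ is positive and injective on $Q\cap C$, this gives
\begin{align}
d_i(p_i)&<d_i(r) &&\text{for every unchosen $r\in Q\cap C$,}\label{eq:one}\\
d_i(p_i)\,d_j(p_j)&\le d_i(p_j)\,d_j(p_i) &&\text{for all $i\ne j$.}\label{eq:two}
\end{align}
In each cell, sort the unchosen points by $x$-coordinate and match them in consecutive pairs; call these edges \emph{inner}. For each odd side, match the two points chosen for it in its two cells. This defines $K'$.

It suffices to rule out intersections within each cell $C$; see Figure~\ref{fig}(b). Dominoes are convex, so $K'$ meets $C$ only in its inner edges and in segments $e_1,\dots,e_k$, where $e_i$ runs from $p_i$ to a point in the relative interior of $\sigma_i$. The inner edges have disjoint $x$-ranges. They miss $e_i$, because $d_i\le d_i(p_i)$ on $e_i$, whereas $d_i>d_i(p_i)$ on them by~\eqref{eq:one}. For $i\ne j$, consider the affine function
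\[
f(z)=d_i(z)\,d_j(p_i)-d_j(z)\,d_i(p_i).
\]
It is zero at $p_i$ and negative at the other end of $e_i$. It is nonnegative at $p_j$, by~\eqref{eq:two}, and positive at the other end of $e_j$. A common point of $e_i$ and $e_j$ would thus have $f=0$ and be equal to both $p_i$ and $p_j$, which is impossible.

By~\eqref{eq:one}, $p_i$ is among the $k$ points of $Q\cap C$ nearest to $\sigma_i$. Hence, after sorting, the minimum is found by trying at most $4^4$ tuples in each nonempty cell.
\end{proof}

\subsubsection{Part 2: Restoring the corner edges}

Apply Lemma~\ref{lem:cells} to the set $K$ of domino edges of $N$, and let $M_=$ consist of $K'$ and the corner edges of $N$.

\begin{lemma}\label{lem:final}
$M_=$ is a non-crossing perfect matching of $P$, and $bn(M_=)\le2\sqrt{10}\cdot bn(M_\times)$.
\end{lemma}

\begin{proof}
The edges of $K'$ are pairwise disjoint. So are the corner edges, which lie in different diamonds. Suppose that $e\in K'$ meets a corner edge $pq$ at $v$ in a point $z\in Z_v$. By Property~3 and Lemma~\ref{lem:cells}, $e$ crosses no side with end $v$. Therefore $z$ is interior to a cell $C$ at $v$, and $e$ stays in the quadrant with apex $v$ that contains $C$. The $L_1$ distance to $v$ is affine on this quadrant, so some endpoint $r$ of $e$ satisfies
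\[
\|r-v\|\le\|z-v\|<1.
\]
Thus $r\in C\cap Z_v$. By Property~2, $C$ is not a flank, so we may assume that $p\in C$. As we move along $pq$ from $p$ to $z$, both coordinates approach those of $v$. Hence $\|r-v\|\le\|z-v\|\le\|p-v\|$, although $r\ne p$. This contradicts Property~4.

Finally, each edge of $M_=$ lies in a domino or in a diamond. Its Euclidean length is therefore at most $\sqrt{2^2+4^2}=2\sqrt{10}\cdot bn(M_\times)$.
\end{proof}

We can now state and prove the theorem.

\begin{theorem}[Abu-Affash, Carmi, Katz and Trabelsi~\cite{ACKT}]\label{thm:main}
The following hold for every set $P$ of $2n$ points in the plane.
\begin{enumerate}
\item $bn(M_{\rm NC})\le2\sqrt{10}\cdot bn(M_{\rm C})$.
\item A non-crossing perfect matching $M$ of $P$ with $bn(M)\le2\sqrt{10}\cdot bn(M_{\rm NC})$ can be found in $O(n^{1.5}\log^{0.5}n)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Starting from $M_\times=M_{\rm C}$, Lemmas~\ref{lem:corners}--\ref{lem:final} produce in $O(n\log n)$ time a non-crossing perfect matching $M$ with
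\[
bn(M_{\rm NC})\le bn(M)\le2\sqrt{10}\cdot bn(M_{\rm C})\le2\sqrt{10}\cdot bn(M_{\rm NC}).
\]
It remains to compute $M_{\rm C}$, which is done by known methods. The $17$-geographic neighborhood graph of $P$ has $O(n)$ edges and contains a bottleneck matching~\cite{CTL}, and it can be built in $O(n\log^3n)$ time~\cite{KS}. In a weighted graph with $2n$ vertices and $m$ edges, a maximum-cardinality matching that minimizes the largest edge weight can be found in $O(m\sqrt{n\log n})$ time~\cite{GT}. With $m=O(n)$ this is the stated bound.
\end{proof}

\noindent\textbf{Remarks.}
\textbf{1.} The conversion takes only $O(n\log n)$ time. As Katz and Sharir~\cite{KS} noted for the original conversion, it can be combined with their randomized $O(n^{\omega/2}\log n)$-time algorithm for $M_{\rm C}$, where $\omega>2$ is an admissible exponent for matrix multiplication.\\
\textbf{2.} A remark in~\cite{ACKT} states, without a detailed proof, that smaller cells give the constant $(1+\sqrt2)\sqrt5$. Our argument uses the disjointness of the diamonds and does not address that refinement.

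\begin{thebibliography}{9}

\bibitem{ABCMS}
A.~K. Abu-Affash, A.~Biniaz, P.~Carmi, A.~Maheshwari, and M.~Smid.
Approximating the bottleneck plane perfect matching of a point set.
\emph{Comput. Geom.}, 48, 2015. arXiv:1311.5197.

\bibitem{ACKT}
A.~K. Abu-Affash, P.~Carmi, M.~J. Katz, and Y.~Trabelsi.
Bottleneck non-crossing matching in the plane.
\emph{Comput. Geom.}, 47:447--457, 2014. arXiv:1202.4146.

\bibitem{Aur}
F.~Aurenhammer.
Weighted skeletons and fixed-share decomposition.
\emph{Comput. Geom.}, 40:93--101, 2008.

\bibitem{AHA}
F.~Aurenhammer, F.~Hoffmann, and B.~Aronov.
Minkowski-type theorems and least-squares clustering.
\emph{Algorithmica}, 20:61--76, 1998.

\bibitem{CARB}
J.~G. Carlsson, B.~Armbruster, S.~Rahul, and H.~Bellam.
A bottleneck matching problem with edge-crossing constraints.
\emph{Internat. J. Comput. Geom. Appl.}, 25, 2015.

\bibitem{CTL}
M.~S. Chang, C.~Y. Tang, and R.~C.~T. Lee.
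Solving the Euclidean bottleneck matching problem by $k$-relative neighborhood graphs.
\emph{Algorithmica}, 8:177--194, 1992.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
Algorithms for two bottleneck optimization problems.
\emph{J. Algorithms}, 9:411--417, 1988.

\bibitem{KS}
M.~J. Katz and M.~Sharir.
Bottleneck matching in the plane.
\emph{Comput. Geom.}, 112:101986, 2023. arXiv:2205.05887.

\end{thebibliography}

\end{document}
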